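\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\baselineskip=16pt
\title[A loop equation for descendent series]{A loop equation for descendent series of Hilbert and Quot schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson, Oprea, and Pandharipande proved that descendent series are rational for Hilbert schemes of curves and points on simply connected surfaces, and for punctual Quot schemes of all surfaces. We give one short argument for both results. Adding a point to a subscheme yields an equation which can be solved recursively. The argument has no case distinctions, and it proves rationality for every surface, rank, and curve class.
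\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Let $X$ be a nonsingular complex projective surface with canonical class $K$. The nested Hilbert scheme $X^{[m,m+1]}$ is the projectivization of a sheaf over $X^{[m]}\times X$, and also of a sheaf over $X^{[m+1]}\times X$. An integral over it can therefore be evaluated in two ways. The purpose of this paper is to show that the resulting identity accounts for the rationality of the virtual invariants of Quot schemes.

\subsection{Quot schemes and descendent series}
Fix $N\geq 1$ and a class $\beta\in H_2(X,\mathbb Z)$ which is effective or zero. The points of $\Quot_X(\mathbb C^N,\beta,n)$ are the sequences
$$0\to S\to \mathbb C^N\otimes\OO_X\to Q\to 0\,,\qquad \text{rank }Q=0\,,\quad c_1(Q)=\beta\,,\quad \chi(Q)=n\,.$$
We use the letters $S,Q$ for the universal sheaves as well, and we write $\chi(-,-)$ for the $K$-theory class of $\mathbf R\mathrm{Hom}$ along $X$. The Quot scheme has a perfect obstruction theory with $T^{\vir}=\chi(S,Q)$, see \cite{MOP,OP}. For $\alpha\in K^0(X)$, put $\alpha^{[n]}=\chi(\OO,Q\otimes\alpha)$. The descendent series of \cite{JOP} is
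\begin{multline*}
Z_{X,N,\beta}(\alpha_1,\ldots,\alpha_\ell\,|\,k_1,\ldots,k_\ell)=\\
\sum_{n\in\mathbb Z}q^n\int_{[\Quot_X(\mathbb C^N,\beta,n)]^{\vir}}\ch_{k_1}(\alpha_1^{[n]})\cdots\ch_{k_\ell}(\alpha_\ell^{[n]})\,c(T^{\vir})\,.
\end{multline*}
For $\ell=0$, its coefficients are the virtual Euler characteristics.

\subsection{Rationality of descendent series}
For simply connected $X$, rationality was conjectured in \cite{OP} when $\ell=0$ and in \cite{JOP} for all $\ell$. It has been proven in the following cases:
\begin{itemize}
\item[(i)] $\beta=0$, in \cite{OP} for $\ell=0$ and in \cite[Theorem 2]{JOP} in general, with another proof by wall-crossing in \cite{B};
\item[(ii)] $N=1$ and $X$ simply connected, in \cite[Theorems 1 and 3]{JOP};
\item[(iii)] $p_g>0$, in \cite{L} for $\ell=0$ and in \cite{AJLOP} in general.
\end{itemize}
Our aim is a simpler proof of (i) and (ii). The proof never uses the hypotheses which separate these cases, so we state the result without them.\footnote{I recall a 2026 preprint of R.~Anderson announcing the case $p_g=0$, $\beta\neq0$, $N>1$ by wall-crossing. I have not been able to consult it. Nothing here depends on it, and no priority is claimed for the statement of Theorem \ref{main}.}

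\begin{theorem}\label{main}
For every nonsingular projective surface $X$, every $N\geq1$, and every $\beta$, the series $Z_{X,N,\beta}(\alpha_1,\ldots,\alpha_\ell\,|\,k_1,\ldots,k_\ell)\in\QQ((q))$ belongs to $\QQ(q)$.
\end{theorem}

\subsection{Method and earlier work}
Both arguments of \cite{JOP} use universality to pass to special surfaces. Case (i) is then moved to a canonical curve and treated by Lagrange--B\"urmann inversion. Case (ii) requires stable pairs and compactified Jacobians when $p_g=0$, and the classification of surfaces when $p_g>0$. None of these tools is needed here. We use only the virtual localization formula recalled in Section \ref{obs}, the two descriptions of $X^{[m,m+1]}$ from \cite{ES}, and Riemann--Roch.

Several ideas are borrowed. The torus localization, and the roots $u_i$ below, come from \cite{OP} and also appear in \cite{AJLOP,JOP,L}. Induction through $X^{[m,m+1]}$ is the method of \cite{EGL}, and we use its two projections in the manner of Negu\c t \cite{Neg}. Our main identity, Lemma \ref{loop}, is a version for projective surfaces of Nekrasov's non-perturbative Dyson--Schwinger equations, or loop equations, on $\mathbb C^2$ \cite{Nek}. Solving loop equations order by order is standard in random matrix theory, see \cite{BGG1,BGG2} for the discrete case. The homogeneity argument of Section \ref{pos} is analogous to Matone's relation \cite{M}.

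\section{Descendent series: Theorem \ref{main}}

\subsection{Obstruction theory}\label{obs}
Let $(\mathbb C^\star)^N$ act on $\mathbb C^N$ with weights $w_1,\ldots,w_N$, and let $\FF=\QQ(w_1,\ldots,w_N)$. A twist by the weight $w_i$ is denoted $[w_i]$. We recall the description of the fixed loci from \cite[Section 2]{L}. A fixed sequence splits as
$$S=\bigoplus_i S_i\,,\qquad Q=\bigoplus_iQ_i\,,\qquad S_i=I_{Z_i}(-D_i)[w_i]\,,$$
where $Z_i$ has length $m_i$ and $D_i$ is an effective divisor, possibly empty, of class $\beta_i$. Finitely many decompositions $\beta=\beta_1+\ldots+\beta_N$ occur. The fixed loci are the products $B\times X^{[m]}$, where
$$B=\prod_i\mathsf{Hilb}_{\beta_i}\,,\qquad X^{[m]}=\prod_iX^{[m_i]}\,,\qquad n=|m|-\sum_i\frac{\beta_i(\beta_i+K)}2\,.$$
Here $\mathsf{Hilb}_{\beta_i}$ is the Hilbert scheme of divisors and $|m|=\sum m_i$. The virtual class of the fixed locus is
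$$\mathsf e(\Obs)\cap\big([B]^{\vir}\times[X^{[m]}]\big)\,,\qquad \Obs=\bigoplus_i\chi(\OO_{Z_i},\OO(D_i))\,,$$
and $\Obs$ is a vector bundle of rank $|m|$. All we need to know about $[B]^{\vir}$ is that it does not depend on $m$. The virtual normal bundle is $\mathsf N^{\vir}=\sum_{i\neq j}\chi(S_i,Q_j)$.

Fix a decomposition of $\beta$. Define the {\it partition function}
$$W=\sum_mq^n\int_{X^{[m]}}\Omega\ \in H^\star(B)\otimes\FF((q))\,,\qquad \Omega=\mathsf e(\Obs)\,\frac{c(T^{\vir})}{\mathsf e(\mathsf N^{\vir})}\,.$$
The term $m=0$ is invertible, hence so is $W$. Given a class $A$ on $B\times X^{[m]}\times X^k$ for each $m$, its {\it average} is the class
$$\langle A\rangle=W^{-1}\sum_mq^n\int_{X^{[m]}}A\cdot\Omega$$
on $B\times X^k$. It is a power series in $q$. By virtual localization \cite{GP}, the equivariant descendent series equals
\begin{equation}\label{loc}
\sum_{\beta=\beta_1+\ldots+\beta_N}\int_{[B]^{\vir}}W\cdot\big\langle\ch_{k_1}(\alpha_1^{[n]})\cdots\ch_{k_\ell}(\alpha_\ell^{[n]})\big\rangle\,.
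\end{equation}
Since the Quot scheme is projective, the $q$-coefficients of \eqref{loc} lie in $\FF\cap\QQ[[w]]$. This is the local ring $\mathsf R$ of $\QQ[w]$ at the origin. Setting $w=0$ gives the series of Theorem \ref{main}.

\subsection{Rationality}\label{rat}
Put
$$E(z)=\prod_i(z-w_i)\,,\qquad P(z)=E(z)-qE(z+1)=(1-q)\prod_i(z-u_i)\,.$$
By Hensel's lemma, $u_i=w_i+t_i$ with $t_i\in q\,\FF[[q]]$. Since $E(w_i+1)\neq0$, we have $t_i\neq0$. Let
$$\LL=\FF(q,u_1,\ldots,u_N)\subset\FF((q))\,.$$
When $N=1$ the torus can be ignored: take $w_1=0$, $u_1=q/(1-q)$, and $\LL=\QQ(q)$.

It is convenient to express descendents through the classes
$$F_i=S_i-K_X^{-1}[w_i]\,,\qquad \text{rank }F_i=0\,,\qquad c_1(F_i)=M_i:=K-D_i\in H^2(B\times X)\,.$$
Chern characters of $F_i$ are always taken nonequivariantly. We collect them in
\begin{equation}\label{psi}
\psi(z)=-\sum_{i=1}^N\sum_{r\geq1}\frac{(r-1)!\,\ch_r(F_i)}{(z-w_i)^r}\,.
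\end{equation}
The {\it correlators} are $G_0=1$ and
$$G_k(z_1,\ldots,z_k)=\langle\psi(z_1)\boxtimes\cdots\boxtimes\psi(z_k)\rangle\,,$$
where $\boxtimes$ places the factors on different copies of $X$. Thus $G_k$ is a power series in $q$ whose coefficients are rational functions of the $z_a$ with values in $H^{\mathrm{even}}(B\times X^k)$. Rational functions over $\LL$ will be identified with their expansions in $q$.

\begin{proposition}\label{p1}
The correlator $G_k$ is a polynomial in the functions $(z_a-u_i)^{-1}$ with coefficients in $H^\star(B\times X^k)\otimes\LL$. Modulo $H^{>2k}(B\times X^k)$,
$$G_k\equiv\psi_0(z_1)\boxtimes\cdots\boxtimes\psi_0(z_k)\,,\qquad\text{where}\quad\psi_0(z)=-\sum_i\frac{M_i}{z-u_i}\,.$$
\end{proposition}

\begin{proposition}\label{p2}
The partition function $W$ lies in $H^\star(B)\otimes\LL$.
\end{proposition}

\begin{lemma}\label{galois}
If $f\in\mathsf R((q))\cap\LL$, then $f|_{w=0}\in\QQ(q)$.
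\end{lemma}

These three statements imply Theorem \ref{main}. For $g\in\FF[[t]]$ and a $K$-theory class $V$, write
$$g[V]=\sum_{r\geq0}g^{(r)}(0)\,\ch_r(V)$$
for the sum of $g$ over the nonequivariant Chern roots of $V$. Taking residues coefficientwise in $q$, we have
\begin{equation}\label{pair}
g[F_i]=-\Res_{z=w_i}g'(z-w_i)\,\psi(z)\,,\qquad
\Res_{z=w_i}\frac{g(z-w_i)}{(z-u_j)^{r+1}}=\delta_{ij}\,\frac{g^{(r)}(t_i)}{r!}\,.
\end{equation}
Apply \eqref{pair} with $g$ a monomial, in each variable, to the partial fraction expansion of $G_k$. By Proposition \ref{p1},
\begin{equation}\label{mom}
\langle\ch_{r_1}(F_{i_1})\boxtimes\cdots\boxtimes\ch_{r_k}(F_{i_k})\rangle\in H^\star(B\times X^k)\otimes\LL\,.
\end{equation}
By Grothendieck--Riemann--Roch, each equivariant class $\ch_k(\alpha^{[n]})$ is a $\QQ[w]$-linear combination, independent of $m$, of $1$ and finitely many classes $\int_X\gamma\cdot\ch_r(F_i)$ with $\gamma\in H^{\star}(X)$. Hence \eqref{loc} lies in $\LL$, by \eqref{mom} and Proposition \ref{p2}. Lemma \ref{galois} now gives Theorem \ref{main}. \qed

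\subsection{Proof of Lemma \ref{galois}}
Let $\KK\subset\FF((q))$ be the fraction field of the regular local ring $\mathsf R[[q]]$, and let $\Gamma\subset\mathfrak S_N$ be the Galois group of $P$ over $\KK$. A permutation of the $w_i$ preserves $\KK$ and $P$, and permutes the $u_i$ in the same way. So $\Gamma$ is normal in $\mathfrak S_N$.

Suppose $\Gamma\neq\mathfrak S_N$. Then $N\geq2$ and $\Gamma$ lies in the alternating group. The discriminant $\prod_{i<j}(u_i-u_j)^2\in\mathsf R[[q]]$ is then a square in $\KK$, hence in $\mathsf R[[q]]$. Now set $w_2=w_1$. Two roots of $P$ become $w_1\pm c\,q^{1/2}+\ldots$ with $c\neq0$, and the others reduce to $w_3,\ldots,w_N$ at $q=0$. The discriminant thus vanishes to order exactly $1$ in $q$, which is impossible for a square.

Therefore $\mathrm{Gal}(\LL/\LL\cap\KK)=\Gamma=\mathfrak S_N$, and $\LL\cap\KK=\FF(q)$. So $bf=a$ for some $a,b\in\QQ[w,q]$ with $b\neq0$. Let $w^\nu$ be a monomial of least degree occurring in $b$. Comparing coefficients of $w^\nu$ gives $b_\nu(q)\cdot f|_{w=0}=a_\nu(q)$. \qed

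\section{Correlators: Proposition \ref{p1}}

\subsection{The loop equation}
Fix $k\geq1$, and work on $X^k$ with variables $z=z_1,z_2,\ldots,z_k$. A subscript $(a)$ indicates the $a$-th copy of $X$. Classes without a subscript are on the first copy. Let $\Delta_a\subset X^k$ be the diagonal $x_1=x_a$, and set
$$\kappa_a=\sum_{r\geq2}\frac{(r-1)!\,\ch_r(\OO_{\Delta_a})}{(z_a-z)^r}\,,\qquad
\Theta=\prod_{a=2}^k\psi_{(a)}(z_a)\,,\qquad\Theta^+=\prod_{a=2}^k\big(\psi_{(a)}(z_a)+\kappa_a\big)\,.$$
For a series $A$ in $q$ with coefficients rational in $z$, let $[A]_i$ be the series of principal parts at $z=w_i$. We call $A$ {\it regular at} $w_i$ if $[A]_i=0$.

\begin{lemma}\label{loop}
The following series is regular at every $w_i$:
\begin{multline}\label{le}
\frac{E(z+2K)\,E(z+K-1)}{E(z+2K-1)}\,\Big\langle\Theta\,e^{\psi(z+K)-\psi(z+K-1)}\Big\rangle\\
+q\,E(z+K+1)\,\Big\langle\Theta^+e^{\psi(z+1)-\psi(z)}\Big\rangle\,.
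\end{multline}
\end{lemma}

Shifts by the nilpotent class $K$ are defined by Taylor expansion. The exponentials are finite sums for each $m$. We prove the lemma in Section \ref{pfloop}.

\subsection{Proof of Proposition \ref{p1}}

\subsubsection{The recursion}
Expand \eqref{le} in powers of $\psi$, $K$, and the classes $\ch_r(\OO_{\Delta_a})$. Each term is a coefficient of some cohomological degree $2e$ on $X^k$, multiplied by the average of some number $k'$ of factors $\psi$ or derivatives of $\psi$. This average is a derivative of $G_{k'}$, evaluated at arguments among $z,z\pm1,z_2,\ldots,z_k$ and pulled back by a map $X^k\to X^{k'}$. Call $k'+e$ the {\it order} of the term. There are finitely many terms of each order.

A term can be singular at $w_i$ only if it contains $\psi$, or a derivative, evaluated at $z$ itself. Since $\kappa_a\in H^{\geq4}$, such a term has order at least $k$. Those of order exactly $k$ add up to
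$$\big(E(z)-qE(z+1)\big)\,\langle\psi(z)\,\Theta\rangle=P(z)\,G_k\,.$$
Thus $PG_k+R_k$ is regular at $w_i$, where $R_k$ is the sum of the terms of order greater than $k$. Multiply by $(z-u_i)/P(z)$, which is regular at $w_i$, and take principal parts. By \eqref{psi}, the residue of $G_k$ at $w_i$ is $-M_i\boxtimes G_{k-1}$, so
$$[(z-u_i)G_k]_i=(z-u_i)[G_k]_i+M_i\boxtimes G_{k-1}\,.$$
Also $G_k=\sum_i[G_k]_i$. Writing $G_{k,d}$ and $R_{k,d}$ for the components in $H^{2k+2d}(B\times X^k)$, we obtain
\begin{equation}\label{rec}
G_{k,d}=\psi_0(z)\boxtimes G_{k-1,d}-\sum_i\frac1{z-u_i}\left[\frac{z-u_i}{P(z)}\,R_{k,d}\right]_i\,.
\end{equation}
A term of order $k+j$ contributes to $R_{k,d}$ through $G_{k',d-j}$. Hence {\it $R_{k,d}$ involves only the $G_{k',d'}$ with $d'<d$.} We can therefore argue by induction on $d$ and, for fixed $d$, on $k$.

\subsubsection{The case $d\leq0$}
Work modulo $q^{\nu+1}$. Only the spaces $X^{[m]}$ of complex dimension at most $2\nu$ contribute, and $\psi$ has cohomological degree at least $2$. So $G_{k,d}\equiv0$ for all $k$ when $d<-2\nu$. Since $G_{0,d}=0$ for $d\neq0$, induction with \eqref{rec} gives $G_{k,d}\equiv0$ for all $d<0$. As $\nu$ is arbitrary, these components vanish.

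For $d=0$, the recursion now reads $G_{k,0}=\psi_0(z)\boxtimes G_{k-1,0}$. This proves the second assertion of the proposition.

\subsubsection{The case $d>0$}
Only the finitely many terms of order at most $k+d$ contribute to $R_{k,d}$. By induction, $(z-u_i)R_{k,d}/P(z)$ is a polynomial over $H^\star(B\times X^k)\otimes\LL$ in $z$, in the $(z_a-u_j)^{-1}$ with $a\geq2$, and in the $(z-c)^{-1}$ with
$$c\in\{u_j,\ u_j\pm1,\ w_j+1,\ z_2,\ldots,z_k\}\,.$$
The only such $c$ which reduces to $w_i$ at $q=0$ is $u_i$. Partial fractions in $z$ therefore show that, for any function $A$ of this form,
\begin{equation}\label{star}
[A]_i\ \text{ is the principal part of the rational function $A$ at }z=u_i\,.\tag{$\star$}
\end{equation}
This principal part is a polynomial in $(z-u_i)^{-1}$ and the $(z_a-u_j)^{-1}$. By \eqref{rec}, $G_{k,d}$ has the required form. Since $H^\star(B\times X^k)$ is finite dimensional, so does $G_k$. \qed

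\subsection{Proof of Lemma \ref{loop}}\label{pfloop}
For an equivariant bundle $V$ with Chern roots $v$, let $Y_V(z)=\prod(z-v)$, and extend multiplicatively to $K$-theory. If $V$ has pure weight $w_j$, then $Y_V^{\pm1}$ are Laurent polynomials in $z-w_j$. Definition \eqref{psi} says that $e^{\psi}=\prod_jY_{F_j}$. Thus
$$Y_S(z)=E(z+K)\,e^{\psi(z)}\,,\qquad Y_Q(z)=E(z)/Y_S(z)\,,$$
and \eqref{le} equals
\begin{equation}\label{le2}
\big\langle\Theta\,Y_S(z+K)\,Y_Q(z+K-1)\big\rangle+q\,E(z+K)\left\langle\Theta^+\,\frac{Y_S(z+1)}{Y_S(z)}\right\rangle.
\end{equation}

\subsubsection{Two projections}
Fix $i$, and let $m^+$ be obtained from $m$ by increasing $m_i$ by $1$. In $B\times X^{[m]}$, replace the factor $X^{[m_i]}$ by $X^{[m_i,m_i+1]}$. The resulting space $\mathcal H$ parameterizes inclusions $S^+\subset S$ with quotient of length $1$, supported at a point $x$, in the $i$-th summand. There are maps
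$$B\times X^{[m]}\times X\ \xleftarrow{\ p_-\ }\ \mathcal H\ \xrightarrow{\ p_+\ }\ B\times X^{[m^+]}\times X\,,$$
with last coordinate $x$. Let $\mathcal L$ be the line bundle on $\mathcal H$ with fiber $S/S^+$. Its equivariant first Chern class $\zeta$ is $w_i$ plus a nilpotent class.

By \cite[Sections 2 and 3]{ES}, $X^{[m_i,m_i+1]}$ is nonsingular and irreducible of dimension $2m_i+2$, and the two projections identify it with $\mathbb P(I_{Z_i})$ and $\mathbb P(\omega_{Z_i^+})$. Choose locally free resolutions
$$0\to V_1\to V_0\to S_i\to0\,,\qquad0\to V_1^+\to V_0^+\to S_i^+\to0\,.$$
The two identifications then take the following form, see also \cite[Section 2]{Neg}.
\begin{itemize}
\item[(a)] In the bundle of rank $1$ quotients of $V_0$, the space $\mathcal H$ is the zero scheme of $V_1\to\OO(1)$, and $\OO(1)|_{\mathcal H}=\mathcal L$.
\item[(b)] In the bundle of lines in $V_1^+$, the space $\mathcal H$ is the zero scheme of $\OO(-1)\to V_0^+$, and $\OO(-1)|_{\mathcal H}=\mathcal L\otimes K_X$.
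\end{itemize}
Both zero schemes have the expected codimension. Their classes are $Y_{V_1}(\zeta)$ and $(-1)^{b+1}Y_{V_0^+}(\zeta+K)$, where $b=\text{rank }V_1^+$. Integration along the two projective bundles is the residue against $1/Y_{V_0}(z)$ and $(-1)^{b-1}/Y_{V_1^+}(z+K)$ respectively. Hence
\begin{equation}\label{push}
p_{-\star}\,g(\zeta)=\Res_{z=w_i}\frac{g(z)}{Y_{S_i}(z)}\,,\qquad p_{+\star}\,g(\zeta)=\Res_{z=w_i}g(z)\,Y_{S_i^+}(z+K)
\end{equation}
for every rational function $g$, regular at $w_i$, with coefficients pulled back from the target.

\subsubsection{Comparison of integrands}
Let $\mathcal L_x=S/S^+$, viewed as a sheaf on $\mathcal H\times X$. In the $K$-theory of $\mathcal H$,
\begin{align*}
T^{\vir,+}-T^{\vir}&=\chi(S,\mathcal L_x)-\chi(\mathcal L_x,Q^+)=S^\vee\otimes\mathcal L-Q^+\otimes(\mathcal L\otimes K_X)^{-1}\,,\\
\Obs^+-\Obs&=(\mathcal L\otimes K_X)^{-1}[w_i]\,,
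\end{align*}
where the last expressions are restricted to $x$. The moving part of the first line consists of the summands with $j\neq i$. Therefore
\begin{gather*}
\frac{c(T^{\vir,+})}{c(T^{\vir})}=\frac{Y_S(\zeta+1)}{Y_{Q^+}(\zeta+K-1)}\,,\qquad
\frac{\mathsf e(\mathsf N^{\vir,+})}{\mathsf e(\mathsf N^{\vir})}=\prod_{j\neq i}\frac{Y_{S_j}(\zeta)\,Y_{S_j}(\zeta+K)}{\zeta+K-w_j}\,,\\
\mathsf e(\Obs^+)=-(\zeta+K-w_i)\,\mathsf e(\Obs)\,.
\end{gather*}
Together, these give
\begin{equation}\label{balance}
\Omega^+\cdot Y_{Q^+}(\zeta+K-1)\prod_{j\neq i}Y_{S_j}(\zeta+K)=-\,\Omega\cdot\frac{E(\zeta+K)\,Y_S(\zeta+1)}{\prod_{j\neq i}Y_{S_j}(\zeta)}\,.
\end{equation}
On the $a$-th copy of $X$ we have $F_i^+=F_i-\mathcal L\otimes\OO_{\Delta_a}$. So $p_+^\star\Theta$ is the value of $p_-^\star\Theta^+$ at $z=\zeta$.

Multiply \eqref{balance} by $q^{n+1}(\zeta-w_i)^r\,p_+^\star\Theta$, where $r\geq0$, and push forward to $B\times X^k$. Apply \eqref{push}, using $p_+$ on the left and $p_-$ on the right, and sum over $m$. We find that the product of \eqref{le2} with $(z-w_i)^r$ has zero residue at $w_i$, provided the terms with $m_i=0$ are omitted from the first average. The omitted terms are regular at $w_i$, since $S_i$ is then a line bundle and $Y_{S_i}$ is a polynomial. As $r$ is arbitrary, the lemma follows. \qed

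\section{The partition function: Proposition \ref{p2}}

\subsection{Overview}
Write $W=\sum_dW_d$ with $W_d\in H^{2d}(B)\otimes\FF((q))$. Working on one component at a time, we may assume $B$ is connected. We first find $W_0$ from the loop equation with $k=1$. Homogeneity then determines the other $W_d$.

\subsection{Degree zero}\label{zero}
Restrict all classes to a point of $B$, so that $M_i=K-\beta_i$, and identify $H^4(X)$ with $\QQ$. Let $\theta=q\,\frac d{dq}$. Then
$$\theta\log W_0=\langle n\rangle=\sum_i\langle\chi(Q_i)\rangle\,.$$
Fix $i$, and abbreviate $u=u_i$, $M=M_i$, $v=z-u$. By Proposition \ref{p1} and \eqref{psi}, the principal part of $G_1$ at $u$ is
$$\eta(z)=-\frac Mv+\sum_{r\geq2}\frac{a_r}{v^r}\,,\qquad a_r\in H^4(X)\otimes\LL\,,\qquad a_2=-\Big\langle\int_X\ch_2(F_i)\Big\rangle\,.$$
Riemann--Roch for $Q_i=\OO-K_X^{-1}-F_i$ gives
$$\langle\chi(Q_i)\rangle=a_2+\frac{KM}2-K^2\,.$$

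We compute $a_2$. On a single copy of $X$, the average of a product of two or more factors $\psi$ is the product of their averages. Indeed, by Proposition \ref{p1} both equal the product of the corresponding factors $\psi_0$, since $H^{>4}(X)=0$. For $k=1$ we may therefore drop the brackets in \eqref{le} and replace $\psi$ by $G_1$. By \eqref{star}, the resulting rational function has no pole at $u$. Divide it by the factor multiplying $e^{\eta(z+K)}$, which is invertible at $u$. We find that
\begin{equation}\label{classical}
e^{\eta(z+K)}+\rho(z)\,\big(1+\lambda(z)+\mu(z)\big)\,e^{-\eta(z)}\,,\qquad\rho(z)=\frac{qE(z+1)}{E(z)}\,,
\end{equation}
has no pole at $u$. Here $\lambda$ and $\mu$ take values in $H^2(X)$ and $H^4(X)$, and have no pole at $u$. Put
$$s(t)=1-\frac1{t^2}\,,\qquad\sigma(t)=\frac{s'(t)}{s(t)}=\frac1{t+1}+\frac1{t-1}-\frac2t\,.$$
The factors $E$ and the exponentials in \eqref{le} contribute, respectively, the two sums in
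$$\lambda(u)=K\sum_j\sigma(u-w_j)-\sum_{j\neq i}M_j\,\sigma(u-u_j)\,.$$

Up to the regular term $\rho\mu$, the component of \eqref{classical} in $H^4(X)$ is
\begin{equation}\label{four}
(1-\rho)\sum_{r\geq2}\frac{a_r}{v^r}+\frac{KM}{v^2}+\frac{(1+\rho)M^2}{2v^2}+\frac{\rho\,\lambda M}v\,.
\end{equation}
The function $\rho-1=-P/E$ has a simple zero at $u$. Dividing \eqref{four} by it and taking the coefficient of $v^{-2}$, we get
$$a_2=-\frac{M(M+K)}2\cdot\frac{\rho''(u)}{\rho'(u)^2}+\frac{M^2}2+\frac{M\lambda(u)}{\rho'(u)}\,.$$
Since $\rho(u)=1$ and $\rho$ is proportional to $q$, we have
$$\theta u=-\frac1{\rho'(u)}\,,\qquad\theta\log\rho'(u)=1-\frac{\rho''(u)}{\rho'(u)^2}\,.$$
Consequently,
$$\langle\chi(Q_i)\rangle=-K^2+\frac{M(M+K)}2\,\theta\log\rho'(u)-M\lambda(u)\,\theta u\,.$$
Sum over $i$ and integrate, using that $\sigma$ is odd. For a constant $C\in\FF$,
\begin{equation}\label{w0}
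W_0=C\,q^{-NK^2}\prod_i\rho'(u_i)^{\frac{M_i(M_i+K)}2}\ \prod_{i,j}s(u_i-w_j)^{-KM_i}\ \prod_{i<j}s(u_i-u_j)^{M_iM_j}\,.
\end{equation}
All exponents are integers, so $W_0\in\LL$.

\subsection{Positive degrees}\label{pos}
Let $\partial$ be the $\FF((q))$-linear derivation which multiplies $H^{2d}$ by $d$. Then
$$\partial\int_{X^{[m]}}\Omega=\int_{X^{[m]}}(\partial-2|m|)\,\Omega\,,\qquad\partial\,\mathsf e(\Obs)=|m|\,\mathsf e(\Obs)\,.$$
Each remaining factor of $\Omega$ has the form $\prod_t(c+t)^{\pm1}$, where $t$ runs over the nonequivariant Chern roots of some $V=\chi(S_i,Q_j)$, and $c\in\FF$ is nonzero. The logarithmic derivative of this factor is $\pm h[V]$, with $h(t)=t/(c+t)$. Hence
$$\partial W=\Xi\cdot W\,,\qquad\Xi=-\langle|m|\rangle+\sum\pm\big\langle h[\chi(S_i,Q_j)]\big\rangle\,,$$
with one summand for each such factor. Since $|m|+\sum_i\int_X\ch_2(F_i)$ is constant, \eqref{mom} shows that $\langle|m|\rangle\in H^\star(B)\otimes\LL$.

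\begin{lemma}\label{add}
If $h\in\FF(t)$ has no pole at $0$, then $\big\langle h[\chi(S_i,Q_j)]\big\rangle\in H^\star(B)\otimes\LL$.
\end{lemma}

Granting the lemma, $\Xi\in H^\star(B)\otimes\LL$. The degree zero part of $\partial W=\Xi W$ gives $\Xi_0=0$. The other parts then read
$$d\cdot W_d=\Xi_1W_{d-1}+\ldots+\Xi_dW_0\,.$$
Proposition \ref{p2} follows from \eqref{w0} by induction on $d$. \qed

\subsection{Proof of Lemma \ref{add}}
Choose $\Phi\in\FF[[t]]$ with $\Phi''=h$. By Grothendieck--Riemann--Roch,
$$h[\chi(S_i,Q_j)]=\sum_{e=0}^2\int_X\mathsf{td}_e(X)\cdot\Phi^{(e)}\big[(K_X+F_i^\vee)\otimes(\OO-K_X^{-1}-F_j)\big]\,.$$
Multiply out, and remove the twists by $K_X^{\pm1}$ with Taylor's formula. We obtain a finite sum of terms
$$\int_X\gamma\cdot g[V]\,,\qquad\gamma\in H^{2e}(X)\,,\quad g=\Phi^{(e)}\,,\quad V\in\{\OO,\ F_j,\ F_i^\vee,\ F_i^\vee\otimes F_j\}\,.$$
The terms with $V=\OO$ lie in $\FF$. For the others, \eqref{pair} and Proposition \ref{p1} give
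\begin{align*}
\langle g[F_j]\rangle&=M_j\,g'(t_j)+\sum_{r\geq2}b_r\,g^{(r)}(t_j)\,,\\
\langle g[F_i^\vee\otimes F_j]\rangle&=-\Res_{z_1=w_i}\,\Res_{z_2=w_j}\,g''(z_2-w_j-z_1+w_i)\,G_2\big|_{\Delta_2}=\sum_{r\geq2}c_r\,g^{(r)}(t_j-t_i)\,.
\end{align*}
The sums are finite, with $b_r,c_r\in H^\star(B\times X)\otimes\LL$. The case $V=F_i^\vee$ follows from the first line, applied to $g(-t)$.

Every derivative of $\Phi$ of order at least $2$ is a rational function, so its values at $t_j$, $-t_i$, and $t_j-t_i$ lie in $\LL$. The only remaining terms are $M_j\Phi'(t_j)$ and $-M_i\Phi'(-t_i)$, which occur for $e=0$. They have cohomological degree $2$, so $\int_X$ annihilates them. \qed

\subsection{Example}
We compare with some known values. Let $N=1$, $w_1=0$, and $M=K-\beta$. Then
$$u=\frac q{1-q}\,,\qquad\rho'(u)=-\frac{(1-q)^2}q\,,\qquad s(u)=\frac{2q-1}{q^2}\,,$$
and \eqref{w0} becomes
$$W_0=q^{-\frac{\beta(\beta+K)}2}\,(1-q)^{M^2}\left(\frac{1-q}{1-2q}\right)^{KM},$$
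in agreement with \cite[Corollary 38]{OP}. Apart from nonzero rational numbers, the recursion \eqref{rec} and Section \ref{pos} divide only by $1-q$ and $1\pm u$. So for $N=1$ the descendent series can have finite poles only at $q=0,\frac12,1$, as observed in \cite{JOP} for simply connected surfaces.

If moreover $\beta=0$, then \eqref{four} gives
$$a_2=\frac{K^2}2+\frac{2K^2q^2}{(1-q)(1-2q)}\,,\qquad a_3=-\frac{2K^2q}{(1-q)^2}\,.$$
Therefore
$$\big\langle\ch_1(\OO^{[n]})\big\rangle=u\,a_2+\frac{a_3}2+\frac{uK^2}2=-K^2\,\frac{q^2(1-4q)}{(1-q)^2(1-2q)}\,,$$
which matches the example in \cite[Section 3.2.4]{JOP}.

Finally, for $N=2$ and $\beta=0$, we have $C=1$, and \eqref{w0} specializes at $w=0$ to
$$\left(\frac{(1-q)^2(1-6q+q^2)}{(1-4q)^2}\right)^{K^2}.$$
This is the series of virtual Euler characteristics found in \cite[Theorem 18]{OP}.

\end{document}
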